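\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Hinf}{H^\infty}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
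\newcommand{\one}{\mathbf{1}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\ }

\begin{document}

\title[Varieties whose multiplier algebra is $H^\infty$]{Analytic varieties whose multiplier algebra is $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM_V$ be the algebra obtained by restricting the multipliers of Drury--Arveson space to a variety $V$ in the unit ball of $\bC^d$, where $1\le d\le\infty$. We determine all varieties for which $\cM_V$ is isomorphic to $\Hinf$. They are the analytic discs which are bi-Lipschitz for the pseudohyperbolic metric and satisfy a Carleson measure condition. These are also exactly the discs from which every bounded holomorphic function extends to a multiplier. Nothing is assumed about the boundary of the disc.

It follows that the Hilbert space of a disc $h$ is equal to $H^2$ if and only if $h$ is bi-Lipschitz and $1-\|h(z)\|=O(1-|z|)$. The extension theorem of Alpay, Putinar and Vinnikov and the renewal criterion of Davidson, Hartz and Shalit are special cases.
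\end{abstract}

\subjclass[2020]{47L30, 46E22, 47A13, 30H05}
\keywords{Complete Pick algebras, Drury--Arveson space, isomorphism problem, analytic discs, Carleson measures}
\maketitle

\section{Introduction}

This paper concerns the isomorphism problem for complete Pick algebras. Let $\cM_d$ be the multiplier algebra of the Drury--Arveson space $H^2_d$ on the unit ball $\bB_d$, and let $\cM_V$ be its restriction to a variety $V\subseteq\bB_d$. If we allow $d=\infty$, then the multiplier algebra of every irreducible complete Pick kernel has this form \cite{AM00}.

Davidson, Ramsey and Shalit \cite{DRS} classified these algebras up to completely isometric isomorphism. For a large class of varieties, they also proved that an algebraic isomorphism comes from a biholomorphism. A biholomorphism need not induce an isomorphism, and the problem is to find the geometric information that is missing; see the survey \cite{SS}. The basic case, taken up in \cite[Section 6]{DRS}, is that of the disc: \emph{for which varieties is $\cM_V$ isomorphic to $\Hinf$?}

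We give a complete answer. Let $\rho$ be the pseudohyperbolic distance. A holomorphic map $h:\bD\to\bB_d$ satisfies the \emph{separation condition} if there is a constant $c>0$ such that
\begin{equation}\tag{S}\label{S}
 \rho(h(z),h(w))\ge c\,\rho(z,w) \qfor z,w\in\bD .
\end{equation}
It satisfies the \emph{Carleson condition} if there is a constant $M$ such that
\begin{equation}\tag{C}\label{C}
 \sup_{0<r<1}\int_\bT |F(h(r\zeta))|^2\,\frac{1-\|h(r\zeta)\|^2}{1-r^2}\,dm(\zeta)\le M\|F\|^2
\end{equation}
for all $F\in H^2_d$. We prove that every function in $\Hinf$ has the form $F\circ h$ with $F\in\cM_d$ if and only if \eqref{S} and \eqref{C} hold (Theorem~\ref{T:main}). We deduce that $\cM_V$ is isomorphic to $\Hinf$ if and only if $V$ is the range of such a map (Theorem~\ref{T:iso}). The dimension $d$ may be infinite, and $h$ is not required to extend to the closed disc in any way.

This is an analogue for discs of Carleson's interpolation theorem. Aleman, Hartz, McCarthy and Richter \cite{AHMR} proved that a sequence $(p_n)$ in $\bB_d$ is interpolating for $\cM_d$ if and only if it is separated and $\sum(1-\|p_n\|^2)\delta_{p_n}$ is a Carleson measure for $H^2_d$. In \eqref{C}, hyperbolic arc length on circles takes the place of counting measure. For $d<\infty$, the Carleson measures for $H^2_d$ are described geometrically in \cite{ARS}. When $1-\|h(z)\|=O(1-|z|)$, condition \eqref{C} is automatic. So we also obtain a purely metric description of the discs whose Hilbert space is $H^2$ (Corollary~\ref{C:H2}).

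The difficulty is in the sufficiency of the two conditions. For a smooth disc, the reproducing kernel is a compact perturbation of a weighted Szeg\H{o} kernel, and one can use Fredholm theory. In general the disc may bend at infinitely many scales, and compactness is lost. We replace it by localization. If extension fails, then there is a state on $B(H^2)$ which records the failure and is a common eigenvector for all rows of multipliers. The Carleson condition forces this state to live on finitely many characters of $\Hinf$. The theorem on interpolating sequences shows that each of these is a one point Gleason part. Near such a character the disc is almost a complex line, and there the kernel can be compared with the Szeg\H{o} kernel directly. The argument is by contradiction, and gives no explicit bound for the norm of the extension.

Earlier positive results require smoothness or symmetry. The first is due to Alpay, Putinar and Vinnikov \cite{APV}. It was extended to planar domains by Arcozzi, Rochberg and Sawyer \cite{ARS}, and to finite Riemann surfaces by Kerr, McCarthy and Shalit \cite{KMS}, for $C^2$ embeddings which meet the sphere transversally. We do not treat multiply connected curves here. Davidson, Hartz and Shalit \cite{DHS} showed that \eqref{S} is necessary and that smooth discs are automatically transversal. They found a rational disc, crossing itself on the sphere, whose algebra is not $\Hinf$; such discs were studied further by Mironov \cite{Mironov}. They also settled the case of the discs $(b_1z,b_2z^2,\dots)$ in $\bB_\infty$ by means of the renewal theorem of Erd\H{o}s, Feller and Pollard.

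\section{The Hilbert function space of an analytic disc}

\subsection*{Notation}
Throughout, $1\le d\le\infty$ and $\bC^\infty=\ell^2$. The space $H^2_d$ has reproducing kernel $(1-\ip{p,q})^{-1}$ on $\bB_d$. A \emph{variety} is the common zero set $V$ of a family of multipliers. We write $\cM_V=\cM_d|_V$, and $\cF_V$ for the closed span of the kernel functions at the points of $V$.

For $p\in\bB_d$, let $\varphi_p$ be the involutive automorphism of $\bB_d$ which exchanges $0$ and $p$. It satisfies
\begin{equation}\label{E:auto}
 1-\ip{\varphi_p(q),\varphi_p(q')}=\frac{(1-\|p\|^2)(1-\ip{q,q'})}{(1-\ip{q,p})(1-\ip{p,q'})}
\end{equation}
on the closed ball \cite[Section 2.2]{Rudin}. The pseudohyperbolic distance $\rho(p,q)=\|\varphi_p(q)\|$ is invariant under automorphisms. We use the same notation in the disc, and put $B(w,r)=\{z\in\bD:\rho(z,w)\le r\}$.

The symbols $H^2$ and $\Hinf$ always refer to the disc, and $s(z,w)=(1-z\bar w)^{-1}$. Let $dm$ and $dA$ be normalized Lebesgue measure on $\bT$ and on $\bD$, and let $P_z(\zeta)$ be the Poisson kernel. Set
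\[
 d\nu=(1-|z|^2)\,dA \qand d\tau=(1-|z|^2)^{-2}\,dA .
\]
The \emph{Carleson norm} of a positive measure $\gamma$ on $\bD$ is the least $C$ such that $\int|g|^2\,d\gamma\le C\|g\|^2$ for $g\in H^2$. If it is finite, $\gamma$ is a \emph{Carleson measure}.

\subsection*{Discs in the ball}
Let $h:\bD\to\bB_d$ be holomorphic. Define
\[
 k(z,w)=\frac1{1-\ip{h(z),h(w)}},\qquad u(z)=1-\|h(z)\|^2,
\]
and $\rho_h(z,w)=\rho(h(z),h(w))$. The Hilbert function space $\cH_h$ with kernel $k$ is $\{F\circ h:F\in H^2_d\}$, with the quotient norm. By the complete Pick property, its multiplier algebra $\cM_h$ is $\{F\circ h:F\in\cM_d\}$. For $p\in\bB_d$, the function
\[
 e_p(z)=\frac{(1-\|p\|^2)^{1/2}}{1-\ip{h(z),p}}
\]
lies in the unit ball of $\cH_h$, and
\begin{equation}\label{E:ep}
 1-\rho(h(z),p)^2=u(z)|e_p(z)|^2 .
\end{equation}

The coordinates of $h$ form a contractive row multiplier of $H^2$. So $\ell=s/k$ is a positive kernel, and there is a holomorphic function $L$ with values in a separable Hilbert space such that
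\[
 \ell(z,w)=\frac{1-\ip{h(z),h(w)}}{1-z\bar w}=\ip{L(z),L(w)} .
\]
Thus $u(z)=(1-|z|^2)\|L(z)\|^2$, and
\begin{equation}\label{E:ratio}
 1-\rho_h(z,w)^2=\big(1-\rho(z,w)^2\big)\,\frac{\ell(z,z)\,\ell(w,w)}{|\ell(z,w)|^2}.
\end{equation}
In particular $\rho_h\le\rho$. The infinitesimal form of this inequality is
\begin{equation}\label{E:SP}
 \frac{\|h'(z)\|^2}{u(z)}+\frac{|\ip{h'(z),h(z)}|^2}{u(z)^2}\le\frac1{(1-|z|^2)^2}.
\end{equation}
Condition \eqref{C} says that for each $f\in\cH_h$, the function $fL$ lies in the vector valued Hardy space and $\|fL\|^2\le M\|f\|^2$.

If $h$ is replaced by $\varphi_p\circ h$, then $\rho_h$ and $\cM_h$ do not change, $u$ is multiplied by $|e_p|^2$, and $f\mapsto f/e_p$ is a unitary map of the old Hilbert space onto the new one. So \eqref{S} and \eqref{C} are preserved. This allows us to assume that $h(0)=0$.

\subsection*{Background on $\Hinf$}
A character of $\Hinf$ is called \emph{trivial} if it does not lie in the closure of any interpolating sequence, finite or infinite. We shall use the following known results.

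\begin{enumerate}
\item[(F1)] A sequence $(z_n)$ in $\bD$ is interpolating for $\Hinf$ if and only if it is separated for $\rho$ and $\sum(1-|z_n|^2)\delta_{z_n}$ is a Carleson measure. The constant of interpolation is bounded in terms of the separation and the Carleson norm \cite[Chapter VII]{Garnett}.

\item[(F2)] If $(p_n)$ is separated in $\bB_d$ and $F\mapsto\big((1-\|p_n\|^2)^{1/2}F(p_n)\big)$ maps $H^2_d$ boundedly into $\ell^2$, then this map is onto. See \cite{AHMR} and \cite[Theorem 9.19]{AM02}; a second proof is in \cite{Hartz}.

\item[(F3)] If $a_i\in\Hinf$ and $0<c\le\sum_{i\ge1}|a_i|^2\le1$ on $\bD$, then $\sum M_{a_i}M_{a_i}^*$ is invertible on $H^2$. This is the corona theorem for infinitely many functions \cite{Rosenblum}.

\item[(F4)] If $\phi$ is a bounded $C^2$ subharmonic function on $\bD$, then $\partial\bar\partial\phi\,d\nu$ has Carleson norm at most $C\|\phi\|_\infty$, with $C$ absolute. This is Uchiyama's lemma \cite[Appendix 3]{Nikolski}.

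\item[(F5)] If $\phi$ is holomorphic and $|\phi'|^2d\nu$ is a Carleson measure, then $\phi=\phi_1+i\phi_2$, where $\phi_1$ and $\phi_2$ are holomorphic with bounded real part. This is Fefferman's theorem \cite[Chapter VI]{Garnett}.

\item[(F6)] For $b>1$ and $g\in H^2$, we have $\int\big((1-|z|^2)|g|^2\big)^b\,d\tau\le C_b\|g\|^{2b}$. This is due to Hardy and Littlewood \cite[Theorem 5.11]{Duren}.

\item[(F7)] Each character $x$ has a unique representing measure $\mu_x$ on the character space of $L^\infty(\bT)$, and $\log|x(f)|=\int\log|f|\,d\mu_x$ for invertible $f$. Characters in different Gleason parts have mutually singular representing measures. See \cite[Chapters V and X]{Garnett} and \cite[Section VI.2]{Gamelin}.

\item[(F8)] If $x$ is trivial, then $\{x\}$ is a Gleason part, and every function in the unit ball of $\ker x$ is a product of two functions in the unit ball of $\ker x$. This is Hoffman's theorem; see \cite{Hoffman} or \cite[Section X.2]{Garnett}. (One splits the Blaschke factor and takes the square root of the zero free factor.)
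\end{enumerate}

Here are two simple consequences.

\begin{lemma}\label{L:small}
Let $g$ be in the unit ball of $\Hinf$, and let $0<\ep<1/2$. Then $|g'|^2d\nu$ has Carleson norm at most $C$, and its restriction to $\{|g|\le\ep\}\cup\{|g|\ge1-\ep\}$ has Carleson norm at most $C\ep$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Apply (F4) to $|g|^2$, to $(|g|^2+\ep^2)^{1/2}$, and to $|g|^{2n}$ with $n=\lceil1/\ep\rceil$. For the second function, $\partial\bar\partial\phi\ge|g'|^2/(6\ep)$ on $\{|g|\le\ep\}$. For the third, $\partial\bar\partial\phi=n^2|g|^{2n-2}|g'|^2\ge|g'|^2/(16\ep^2)$ on $\{|g|\ge1-\ep\}$.
\end{proof}

\begin{lemma}\label{L:trivial}
Let $\gamma$ be a Carleson measure, let $x$ be a trivial character, and let $r<1$. Then $\gamma(B(w,r))/(1-|w|)\to0$ as $w\in\bD$ tends to $x$.
\end{lemma}

\begin{proof}
Suppose that $x$ is in the closure of $E=\{w:\gamma(B(w,r))\ge\ep(1-|w|)\}$ for some $\ep>0$. Choose a maximal $\frac12$-separated subset $\Lambda$ of $E$. The discs $B(w,r)$ for $w\in\Lambda$ have bounded overlap. So $\sum_{w\in\Lambda}(1-|w|)\delta_w$ is a Carleson measure, and $\Lambda$ is interpolating. Every point of $E$ is within distance $\frac12$ of $\Lambda$. Passing to a subnet, we find a character $y$ in the closure of $\Lambda$ such that $|x(f)|\le\frac12\|f\|_\infty$ for $f\in\ker y$. Then $y$ is in the Gleason part of $x$. Hence $y=x$ by (F8), which is a contradiction.
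\end{proof}

\section{The Carleson condition}

We begin with the easy implication. For a finite set $E\subset\bD$, let $\kappa(E)$ be the least constant such that every function from $E$ to $\ol\bD$ extends to a function in $\Hinf$ of at most that norm. Define $\kappa_h(E)\in[1,\infty]$ in the same way with $\cM_h$ in place of $\Hinf$.

\begin{proposition}\label{P:necessary}
If $\kappa_h(E)\le C\kappa(E)$ for all finite sets $E\subset\bD$, then $h$ satisfies \eqref{S} and \eqref{C}.
\end{proposition}

\begin{proof}
Let $E=\{z,w\}$. Using two Blaschke factors, we see that $\kappa(E)\le2/\rho(z,w)$. The Pick matrix for the values $0$ and $1$ shows that $\kappa_h(E)\ge1/\rho_h(z,w)$. This gives \eqref{S}.

Now let $E$ consist of $N$ equally spaced points on the circle of radius $r=1-1/N$. By (F1), $\kappa_h(E)\le C_1$ for all such sets. Averaging over signs shows that the Gram matrix of the normalized kernel functions of $\cH_h$ at the points of $E$ has norm at most $C_1^2$. Therefore $\sum_{z\in E}u(z)|f(z)|^2\le C_1^2\|f\|^2$ for $f\in\cH_h$. Average this over the rotations of $E$. Since $N\ge(1-r^2)^{-1}$, we obtain
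\[
 \int_\bT\|(fL)(r\zeta)\|^2\,dm(\zeta)\le C_1^2\|f\|^2 .
\]
These means increase with $r$, so \eqref{C} holds.
\end{proof}

\emph{From here to the end of Section~\ref{S:local}, we assume that $h(0)=0$ and that $h$ satisfies \eqref{S} and \eqref{C}.} Constants denoted by $C$ may depend on $h$.

\subsection*{The boundary measure}
We have $\ell(z,0)=1$, so $\|L(z)\|\ge1$. Taking $F=1$ in \eqref{C} shows that $L$ is in the Hardy space. Hence $L$ has radial limits and $\|h\|=1$ almost everywhere on $\bT$. Define
\[
 d\sigma=\|L\|^2\,dm ,
\]
and let $O$ be an outer function with $|O|=\|L\|$ on $\bT$. Then $|O|\ge1$.

\begin{lemma}\label{L:outer}
The formula $Wf=Of$ defines an operator $W:\cH_h\to H^2$ with $\|W\|^2\le M$. Moreover
\[
 u(z)\le(1-|z|^2)|O(z)|^2\le M\,u(z) \qfor z\in\bD .
\]
\end{lemma}

\begin{proof}
If $f\in\cH_h$, then $f=\ip{fL,L(0)}$ lies in $H^2$. So $Of$ is in $H^1$, and $\int|Of|^2dm=\|fL\|^2\le M\|f\|^2$. The first inequality says that $\|L\|\le|O|$, and holds because $\log\|L\|$ is dominated by its Poisson integral. For the second, let $p=h(z)$. Then $|e_p(z)|^2=1/u(z)$, and
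\[
 (1-|z|^2)|O(z)e_p(z)|^2\le\|Oe_p\|^2\le M. \qedhere
\]
\end{proof}

Our goal is to show that $W$ is onto.

\begin{lemma}\label{L:green}
If $Of\in H^2$, then $\int|Of'|^2\,d\nu\le M\|Of\|^2$. Consequently $|O'/O|^2d\nu$ is a Carleson measure.
\end{lemma}

\begin{proof}
Recall the Littlewood--Paley identity for $f\in H^2$:
\[
 \int_\bT|f|^2P_w\,dm-|f(w)|^2=\int_\bD|f'(z)|^2\log\frac1{\rho(z,w)^2}\,dA(z).
\]
Summing it over the coordinates of $h$ gives
\[
 u(z)=\int_\bD\|h'(w)\|^2\log\frac1{\rho(z,w)^2}\,dA(w).
\]
Since $\log\rho^{-2}\ge1-\rho^2$, we may divide by $1-|z|^2$ and use Fatou's lemma to get $\int\|h'(w)\|^2P_w(\zeta)\,dA(w)\le\|L(\zeta)\|^2$ almost everywhere. If $Of\in H^2$, then $f\in H^2$. So by Tonelli's theorem,
\[
 \int_\bD|f'|^2u\,dA\le\int_\bD\|h'(w)\|^2\int_\bT|f|^2P_w\,dm\,dA(w)\le\int_\bT|f|^2\,d\sigma .
\]
Now the first claim follows from Lemma~\ref{L:outer}. For the second, let $g\in H^2$ and $f=g/O$, and write $gO'/O=g'-Of'$.
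\end{proof}

\subsection*{A Schur test}
If $\Gamma$ is the kernel of an integral operator on $L^2(\nu)$, put
\[
 \hat\Gamma(z,w)=(1-|z|^2)^{3/2}\,\Gamma(z,w)\,(1-|w|^2)^{3/2}.
\]
This is the kernel of a unitarily equivalent operator on $L^2(\tau)$.

\begin{lemma}\label{L:schur}
If $|\hat\Gamma(z,w)|\le(1-\rho_h(z,w)^2)^{3/4}$ for all $z$ and $w$, then the operator with kernel $\Gamma$ has norm at most $C$ on $L^2(\nu)$.
\end{lemma}

\begin{proof}
By the Schur test, it is enough to show that
\begin{equation}\label{E:schur}
 \int\big(1-\rho_h(z,w)^2\big)^{3/4}u(w)^{1/2}\,d\tau(w)\le C\,u(z)^{1/2}.
\end{equation}
Lemma~\ref{L:outer} and (F6), applied to $Oe_p$, give $\int(u|e_p|^2)^{5/4}d\tau\le C$ for all $p\in\bB_d$. Fix $z$. For $t=1,\frac12,\frac14,\dots$, let
\[
 E_t=\{w:t<|1-\ip{h(w),h(z)}|\le2t\}.
\]
These sets cover $\bD$, and $E_t$ is empty unless $t\ge u(z)/4$. Put $p=(1-t)h(z)$. Then $1-\|p\|^2\ge t$, and $|1-\ip{h(w),p}|\le3t$ on $E_t$. So $9t|e_p|^2\ge1$ on $E_t$. On this set the integrand in \eqref{E:schur} is at most
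\[
 u(z)^{3/4}t^{-3/2}u(w)^{5/4}\le 9^{5/4}\,u(z)^{3/4}\,t^{-1/4}\big(u(w)|e_p(w)|^2\big)^{5/4}.
\]
Integrate, and sum over $t\ge u(z)/4$.
\end{proof}

\section{The disc near a trivial character}

In this section we show that the disc is asymptotically flat near a trivial character $x$. All limits are taken as $w\in\bD$ tends to $x$. Note that $|w|\to1$, because $x$ is not a point of $\bD$.

\begin{lemma}\label{L:flat}
Let $r<1$. Then $O(z)/O(w)\to1$ and $\ell(z,z')/\ell(w,w)\to1$, uniformly for $z,z'\in B(w,r)$.
\end{lemma}

\begin{proof}
The function $\tilde L=L/O$ satisfies $1/M\le\|\tilde L\|^2\le1$. So $\|\tilde L'\|^2d\nu$ is a Carleson measure by (F4), and $|O'/O|^2d\nu$ is one by Lemma~\ref{L:green}. Apply Lemma~\ref{L:trivial} with a slightly larger radius, and use subharmonicity. We find that $(1-|z|)\|\tilde L'(z)\|$ and $(1-|z|)|O'(z)/O(z)|$ tend to $0$ uniformly on $B(w,r)$. Hence the oscillations of $\tilde L$ and $\log O$ on $B(w,r)$ tend to $0$.
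\end{proof}

A distant part of the disc may return to a bounded neighbourhood of $h(w)$. Condition \eqref{S} does not forbid this. The next lemma shows that it does not happen near $x$. The quantity $\beta$ in the proof measures the distance from the boundary of the disc to a complex line, in the spirit of Jones \cite{Jones}.

\begin{lemma}\label{L:sheet}
For each $r<1$ there is an $r'<1$ such that, for $w$ sufficiently close to $x$, the inequality $\rho_h(z,w)\le r$ implies $\rho(z,w)\le r'$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, let $\Pi_\xi(q)=(1-\|q\|^2)/|1-\ip{q,\xi}|^2$. By \eqref{E:auto}, $\Pi_\xi\circ\varphi_p=\Pi_\xi(p)\,\Pi_{\varphi_p(\xi)}$. The function
\[
 \Psi(a)=\int_\bT\Pi_{h(\zeta)}(h(a))\,d\sigma(\zeta)=\|Oe_{h(a)}\|^2
\]
is smooth on $\bD$, and $0\le\Psi\le M$.

Fix $a\in\bD$. Put $p=h(a)$, $g=\varphi_p\circ h\circ\varphi_a$ and $v=g'(0)$. Since $g(0)=0$, the value of $\partial\bar\partial(\Pi_\xi\circ g)$ at $0$ is $|\ip{v,\xi}|^2-\|v\|^2$. Let $Q$ be the projection onto $v^\perp$. It follows that
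\[
 \beta(a)^2:=-(1-|a|^2)^2\,\partial\bar\partial\Psi(a)=\|v\|^2\int_\bT|e_p|^2\,\|Q(\varphi_p\circ h)\|^2\,d\sigma .
\]
The last integral is the square of the Hardy space norm of $Oe_p\,Q(\varphi_p\circ h)$. Evaluate this function at a point $z$, and use Lemma~\ref{L:outer} and \eqref{E:ep}. We get
\begin{equation}\label{E:beta}
 \|v\|^2\,(1-\|q\|^2)\,\|Qq\|^2\le\beta(a)^2, \quad\text{where } q=\varphi_p(h(z)).
\end{equation}

The formula for $\beta$ shows that $\Psi$ is superharmonic. So $-\partial\bar\partial\Psi\,d\nu$ is a Carleson measure by (F4). By Lemma~\ref{L:trivial}, we can choose $a=a(w)$ in $B(w,\frac12)$ so that $\beta(a)\to0$. By Lemma~\ref{L:flat} and \eqref{E:ratio}, $\|g(t)\|\to|t|$ locally uniformly in $t\in\bD$. The Taylor coefficients of $g$ satisfy $\sum_{n\ge1}\|g_n\|^2\le1$, and $\sum4^{-n}\|g_n\|^2\to\frac14$. Hence $\|v\|\to1$, and $g(t)-tv\to0$ locally uniformly.

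Now let $z=z(w)$ be any point with $\rho_h(z,w)\le r$. Then $\|q\|=\rho_h(z,a)\le r_1$, where $r_1<1$ depends only on $r$. By \eqref{E:beta}, $\|Qq\|\to0$. Put $t=\ip{q,v}$. Then $|t|\le r_1$ and $\|q-g(t)\|\to0$. Therefore
\[
 \rho_h(z,\varphi_a(t))=\rho(q,g(t))\to0 .
\]
By \eqref{S}, $\rho(z,\varphi_a(t))\to0$. So $\limsup\rho(z,a)\le r_1$. Since $\rho(a,w)\le\frac12$, the lemma follows.
\end{proof}

We now express these facts in terms of operators. Define $D$ and $J$ from $H^2$ to $L^2(\nu)$ by
\[
 Dg=g+zg' \qand Jg=2g+zg' .
\]
Let $P$ be the orthogonal projection of $L^2(\nu)$ onto its holomorphic functions. Since $\int|z|^{2n}d\nu=1/((n+1)(n+2))$, the kernel of $P$ is $\Gamma_0=2s^3$, and
\begin{equation}\label{E:DJ}
 J^*D=I,\qquad DJ^*=P,\qquad J^*P=J^*,\qquad I\le J^*J\le2I .
\end{equation}
Note that $|\hat\Gamma_0|=2(1-\rho^2)^{3/2}$. By Lemma~\ref{L:green}, the formulae
\[
 Tf=zOf' \qand Nf=(1+zO'/O)\,Of
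\]
define bounded operators from $\cH_h$ to $L^2(\nu)$, and $DW=T+N$. Finally, let $\delta=\|L\|^2/|O|^2$, so that $0<\delta\le1$. We identify bounded functions with the corresponding multiplication operators on $L^2(\nu)$.

\begin{proposition}\label{P:flat}
Let $Z$ be a finite set of trivial characters, and let $\ep>0$. Then $Z$ has a neighbourhood whose intersection $U$ with $\bD$ satisfies
\[
 \|\one_UN\|\le\ep \qand \|(TT^*\delta-P)\one_U\|\le\ep .
\]
\end{proposition}

\begin{proof}
Both norms are monotone and subadditive in $U$. So we may suppose that $Z=\{x\}$, and treat the two inequalities separately.

By (F5), $\log O=\phi_1+i\phi_2$, where $f_j=e^{\phi_j}$ is invertible in $\Hinf$. Then $|O'/O|\le C(|f_1'|+|f_2'|)$. By Lemma~\ref{L:small}, the restriction of $|f_j'|^2d\nu$ to $\{|f_j-x(f_j)|<\eta\}$ has Carleson norm $O(\eta)$ as $\eta\to0$. The same is true of the restriction of $\nu$ to $\{|z|>1-\eta\}$. This proves the first inequality.

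The operator $TT^*$ has kernel
\[
 \Gamma(z,w)=zO(z)\,\ol{wO(w)}\;\partial_z\bar\partial_wk(z,w),
\]
where
\[
 \partial_z\bar\partial_wk=k^2\ip{h'(z),h'(w)}+2k^3\ip{h'(z),h(w)}\ip{h(z),h'(w)} .
\]
Both $u(z)$ and $\|h(z)-h(w)\|^2$ are at most $2/|k(z,w)|$. So \eqref{E:SP} gives
\[
 (1-|z|^2)|\ip{h'(z),h(w)}|\le u(z)+u(z)^{1/2}\|h(z)-h(w)\|\le\Big(\frac{8u(z)}{|k(z,w)|}\Big)^{1/2}.
\]
Using \eqref{E:SP} again and Lemma~\ref{L:outer}, we obtain
\[
 |\hat\Gamma(z,w)|\le17M\,u(z)u(w)|k(z,w)|^2=17M\big(1-\rho_h(z,w)^2\big).
\]
Let $R(z,w)=\Gamma(z,w)\delta(w)-\Gamma_0(z,w)$. Since $\rho_h\le\rho$, we have $|\hat R|\le C(1-\rho_h^2)$. Given $\eta>0$, we can therefore choose $r<1$ so that
\begin{equation}\label{E:R}
 |\hat R(z,w)|\le\eta\,\big(1-\rho_h(z,w)^2\big)^{3/4}
\end{equation}
whenever $\rho_h(z,w)>r$.

If $\rho_h(z,w)\le r$ and $w$ is close to $x$, then $z\in B(w,r')$ by Lemma~\ref{L:sheet}. By Lemma~\ref{L:flat}, $\ell(w,w)k(z,z')=(1+o(1))s(z,z')$ for $z$ and $z'$ in a slightly larger disc. Cauchy's estimates now give
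\[
 \ell(w,w)\,\partial_z\bar\partial_wk(z,w)=(1+z\bar w)s(z,w)^3+o\big((1-|w|)^{-3}\big)
\]
uniformly for $z\in B(w,r')$. On this set we also have $z\bar w\to1$ and $O(z)/O(w)\to1$. Hence $\hat R(z,w)\to0$ uniformly there. So \eqref{E:R} holds for all $z$ once $w$ is close to $x$. The second inequality now follows from Lemma~\ref{L:schur}.
\end{proof}

\section{Localization in the character space}\label{S:local}

Next we show that a failure of $W$ to be onto can be concentrated at finitely many trivial characters.

\subsection*{Kernels acting on operators}
An operator $X\in B(H^2)$ is determined by its kernel $X(z,w)=\ip{Xs(\cdot,w),s(\cdot,z)}$, and is positive exactly when this kernel is positive. The kernel of $I$ is $s$, and that of $K=WW^*$ is $O(z)k(z,w)\ol{O(w)}$.

Let $\cP$ be the set of positive kernels $A$ on $\bD$ which are holomorphic in the first variable and bounded on the diagonal. Such a kernel has the form $\sum a_i(z)\ol{a_i(w)}$ with $a_i\in\Hinf$. We write
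\[
 A\star X=\sum M_{a_i}XM_{a_i}^* .
\]
The kernel of this operator is the pointwise product of the kernels $A$ and $X$. So the positive maps $X\mapsto A\star X$ commute with each other, and
\begin{equation}\label{E:diag}
 A\star I\le\sup_zA(z,z)\,I .
\end{equation}
For $f\in\Hinf$, let $[f]$ denote the kernel $f(z)\ol{f(w)}$.

Let $\cQ$ consist of those $A\in\cP$ for which $(1-A)k$ is a positive kernel. These come from the contractive rows with entries in $\cM_h$. If $A\in\cQ$, then $A(z,z)\le1$ and $A\star K\le K$. The set $\cQ$ is closed under products, convex combinations and pointwise limits. By \eqref{E:auto}, it contains the kernels
\[
 A_p(z,w)=\ip{\varphi_p(h(z)),\varphi_p(h(w))}=1-\frac{e_p(z)\ol{e_p(w)}}{k(z,w)} \qfor p\in\bB_d .
\]
From these we build substitutes for outer functions and for Blaschke products.

\begin{lemma}\label{L:kernels}
\leavevmode
\begin{enumerate}
\item For $0\le a\in L^\infty(\bT)$ there are kernels $G_a\in\cQ$ such that $G_{a+b}=G_aG_b$ and
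\[
 e^{-M\|a\|_\infty}\le G_a(z,z)\le\exp\Big(-\int_\bT aP_z\,dm\Big).
\]
\item Let $B$ be an interpolating Blaschke product. There is a kernel $E\in\cP$ such that $[B]E\in\cQ$ and $0<\inf E(z,z)\le\sup E(z,z)\le1$. Moreover, $K+M_BM_B^*$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p$ in the closed ball, put
\[
 \psi_p(z,w)=\frac{1-\ip{h(z),h(w)}}{(1-\ip{h(z),p})(1-\ip{p,h(w)})}.
\]
If $\|p\|<1$, then $\psi_p$ is a positive multiple of $1-A_p$, and $e^{-t(1-A_p)}=e^{-t}\sum t^nA_p^n/n!$ lies in $\cQ$ for $t\ge0$. Hence $e^{-\psi}\in\cQ$ for every $\psi$ in the pointwise closed convex cone generated by these $\psi_p$. That cone contains $\psi_p$ for $\|p\|=1$, and so it contains
\[
 \Psi_a=\int_\bT a(\zeta)\,\psi_{h(\zeta)}\,d\sigma(\zeta).
\]
Put $G_a=e^{-\Psi_a}$. We have $\Psi_1(z,z)=\|Oe_{h(z)}\|^2\le M$, which gives the lower bound. The upper bound follows from
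\[
 \psi_{h(\zeta)}(z,z)\,\|L(\zeta)\|^2=P_z(\zeta)\,\frac{\|L(z)\|^2\|L(\zeta)\|^2}{|\ip{L(z),L(\zeta)}|^2}\ge P_z(\zeta).
\]

(2) Let $(z_n)$ be the zeros of $B$. By (F1) and Lemma~\ref{L:outer},
\begin{equation}\label{E:seq}
 \sum u(z_n)|f(z_n)|^2\le C\|Of\|^2\le CM\|f\|^2 \qfor f\in\cH_h .
\end{equation}
Taking $f=e_{h(z)}$, we see that $\sum_n(1-\rho_h(z,z_n)^2)$ is bounded in $z$. So the product $\prod A_{h(z_n)}$ converges to an element of $\cQ$. The function $\varphi_{h(z_n)}\circ h$ vanishes at $z_n$, and hence is divisible by $\varphi_{z_n}$. Thus the product has the form $[B]E$, where $E$ is a positive kernel with
\[
 E(z,z)=\prod_n\frac{\rho_h(z,z_n)^2}{\rho(z,z_n)^2}.
\]
The $n$th factor lies between $\max\{c^2,\rho_h(z,z_n)^2\}$ and $1$. This gives the bounds on $E$.

By \eqref{S} and \eqref{E:seq}, the sequence $(h(z_n))$ satisfies the hypotheses of (F2). If $g\in H^2$, then $\sum u(z_n)|g(z_n)/O(z_n)|^2$ is finite. So there is an $f\in\cH_h$ with $Of=g$ on $(z_n)$. Therefore $H^2=W\cH_h+BH^2$, which proves the last claim.
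\end{proof}

\subsection*{A common eigenstate}
\emph{For the rest of this section, suppose that $W$ is not onto.} The following lemma is an instance of Krein's theorem on commuting positive operators \cite{KR}. We include the proof.

\begin{lemma}\label{L:krein}
There are a state $\omega$ on $B(H^2)$ and a multiplicative function $\chi:\cQ\to[0,1]$ such that $\omega(K)=0$ and
\begin{equation}\label{E:eigen}
 \omega(A\star X)=\chi(A)\,\omega(X) \qfor A\in\cQ \text{ and } X\in B(H^2).
\end{equation}
\end{lemma}

\begin{proof}
For a positive functional $\omega$, write $\omega_A(X)=\omega(A\star X)$. Since $K$ is not invertible, the positive functionals which vanish at $K$ form a nonzero weak-$*$ closed convex cone. It is invariant under $\omega\mapsto\omega_A$ for all $A\in\cQ$. By compactness of the state space and Zorn's lemma, it contains a minimal cone with the same properties.

Fix $A\in\cQ$. By the Schauder--Tychonoff theorem, the map $\omega\mapsto(\omega+\omega_A)/(1+\omega_A(I))$ fixes some state in the minimal cone. This state satisfies $\omega_A=\chi(A)\omega$ for a number $\chi(A)$ in $[0,1]$. The solutions of this equation in the minimal cone form a nonzero closed convex invariant subcone. So they exhaust it. Any state in the minimal cone now has the required properties.
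\end{proof}

Fix $\omega$ and $\chi$. Let $\cC$ be the cone of all positive functionals which satisfy \eqref{E:eigen}, whether or not they vanish at $K$. It is invariant under the action of all kernels in $\cP$. For $f\in\Hinf$, define
\[
 \|f\|_\chi=\sup\big\{\omega'(M_fM_f^*)^{1/2}:\omega'\in\cC,\ \omega'(I)=1\big\}.
\]
This is a seminorm with $\|1\|_\chi=1$ and $\|f\|_\chi\le\|f\|_\infty$. It is submultiplicative because $\cC$ is invariant under the kernels $[f]$. Let $\fA$ be the Banach algebra obtained by dividing by its null ideal and completing. We regard the character space $Z$ of $\fA$ as a nonempty set of characters of $\Hinf$.

\begin{lemma}\label{L:estimates}
\leavevmode
\begin{enumerate}
\item There is a finite positive measure $\mu$ on the character space of $L^\infty(\bT)$ such that
\[
 \|f\|_\chi\le\exp\int\log^+|f|\,d\mu \qfor f\in\Hinf .
\]
\item For each interpolating Blaschke product $B$, there is a constant $b>0$ such that $\|Bf\|_\chi\ge b\|f\|_\chi$ for $f\in\Hinf$.
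\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F3), $G_a\star I$ is invertible. So $\chi(G_a)>0$. The function $a\mapsto-\log\chi(G_a)$ is finite, nonnegative and additive on the positive cone of $L^\infty(\bT)$. Hence it is given by a finite positive measure $\mu$. Let $a=2\log^+|f|$. Then $G_a(z,z)|f(z)|^2\le1$ on $\bD$. So for every state $\omega'$ in $\cC$, \eqref{E:diag} yields
\[
 \chi(G_a)\,\omega'(M_fM_f^*)=\omega'\big((G_a[f])\star I\big)\le1 .
\]

(2) Let $A=[B]E$ be as in Lemma~\ref{L:kernels}. By (F3) and \eqref{E:diag},
\[
 \ep\,M_BM_B^*\le A\star I\le M_BM_B^*
\]
for some $\ep>0$. Since $K+M_BM_B^*$ is invertible and $\omega(K)=0$, it follows that $\chi(A)>0$. For $\omega'\in\cC$, we have
\[
 \omega'(M_{Bf}M_{Bf}^*)\ge\omega'\big((A[f])\star I\big)=\chi(A)\,\omega'(M_fM_f^*). \qedhere
\]
\end{proof}

\begin{proposition}\label{P:finite}
The set $Z$ is finite, and consists of trivial characters.
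\end{proposition}

\begin{proof}
Let $Z_0$ be the Shilov boundary of $\fA$, and let $B$ be an interpolating Blaschke product. Lemma~\ref{L:estimates}(2) and the spectral radius formula give $\max_{Z_0}|Bf|\ge b\max_{Z_0}|f|$ for $f\in\Hinf$. Given a nonempty open subset of $Z_0$, we can choose $f$ with $\max_{Z_0}|f|=1$ which is arbitrarily small on the rest of $Z_0$. Hence $|B|\ge b$ on $Z_0$. So every point of $Z_0$ is trivial.

Let $x\in Z_0$ and $0\le a\in L^\infty(\bT)$. Apply Lemma~\ref{L:estimates}(1) to an outer function $f$ of modulus $e^a$. By (F7),
\[
 \int a\,d\mu_x=\log|x(f)|\le\log\|f\|_\chi\le\int a\,d\mu .
\]
Thus $\mu_x\le\mu$. By (F7) and (F8), the probability measures $\mu_x$ for $x\in Z_0$ are mutually singular. So $Z_0$ has at most $\|\mu\|$ points. A finite Shilov boundary is the whole character space.
\end{proof}

A function which vanishes on $Z$ is therefore quasinilpotent in $\fA$. We need a uniform version of this.

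\begin{lemma}\label{L:decay}
For each $\ep>0$ there is an $n$ such that $\|g^n\|_\chi\le\ep$ for all $g$ in the unit ball of $\Hinf$ which vanish on $Z$.
\end{lemma}

\begin{proof}
By submultiplicativity, we may take $\ep=\frac12$. Suppose that there are such functions $g_j$ with $\|g_j^j\|_\chi>\frac12$. Fix a free ultrafilter on the positive integers, and let $\mathbf g$ be the class of $(g_j)$ in the ultrapower of $\fA$. Its spectrum $\Sigma$ lies in $\ol\bD$.

Push $\mu$ forward by $g_j$, and let $\mu'$ be the weak-$*$ limit of the resulting measures on $\ol\bD$. Let $\mu''$ be the sweep of $\mu'$ onto $\bT$. Suppose that $q$ is a polynomial with $\re q\ge0$ on $\ol\bD$. By Lemma~\ref{L:estimates}(1), for $t\in\Sigma$ we have
\[
 \re q(t)\le\log\|e^{q(\mathbf g)}\|\le\int\re q\,d\mu'=\int\re q\,d\mu'' .
\]
So $P_t\,dm\le d\mu''$ for all $t\in\Sigma\cap\bD$. These Poisson kernels are then dominated by one integrable function. Hence $\Sigma\cap\bD$ is relatively compact in $\bD$, and some circle $|t|=r$ with $0<r<1$ is disjoint from $\Sigma$.

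By compactness of this circle, the resolvents $(t-g_j)^{-1}$ are bounded on it in the norm of $\fA$, uniformly for $j$ in a set belonging to the ultrafilter. The spectrum of $g_j$ in $\fA$ is $\{0\}$. So Cauchy's formula gives $\|g_j^j\|_\chi\le Cr^j$ for these $j$. This is a contradiction.
\end{proof}

\subsection*{Concentration of the state}
For an operator $S$ from a Hilbert space into $H^2$, put $|S|_\omega=\omega(SS^*)^{1/2}$. This is a seminorm, and
\[
 |S|_\omega\le\|S\|,\qquad |SS'|_\omega\le|S|_\omega\|S'\|,\qquad |M_f|_\omega\le\|f\|_\chi .
\]
For a Borel set $E\subseteq\bD$, define
\[
 \lambda(E)=\omega(J^*\one_EJ)=|J^*\one_E|_\omega^2 .
\]
Then $\lambda$ is a finitely additive measure, and $1\le\lambda(\bD)\le2$ by \eqref{E:DJ}.

\begin{proposition}\label{P:concentrate}
If $U$ is the intersection of $\bD$ with a neighbourhood of $Z$, then $\lambda(\bD\setminus U)=0$.
\end{proposition}

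\begin{proof}
Let $\cG$ be the set of products $\prod_{x\in Z}f_x$, where $f_x$ is in the unit ball of $\ker x$. This set is closed under multiplication, and its common zero set in the character space is $Z$. By compactness, it is enough to show that
\[
 \alpha:=\sup\big\{\lambda(\{|f|>\eta\}):f\in\cG,\ 0<\eta<1\big\}=0 .
\]
Let $0<\ep<\frac12$, and take $n$ as in Lemma~\ref{L:decay}. Choose $f\in\cG$ and $\eta$ so that $E=\{|f|>\eta\}$ satisfies $\lambda(E)\ge\alpha-\ep$.

By (F8), we can write $f=f_1\cdots f_l$ with $f_j\in\cG$ and $l$ as large as we please. On $E$ we have $\sum_j(1-|f_j|^n)\le n\log(1/\eta)$. So for large $l$, one of the functions $g=f_j^n$ satisfies $\int_E(1-|g|)\,d\lambda\le\ep^2$. Note that $g\in\cG$ and $\|g\|_\chi\le\ep$. Put
\[
 E_1=\{|g|>1-\ep\} \qand E_2=\{\ep<|g|\le1-\ep\}.
\]
Then $\lambda(E_1)\ge\lambda(E)-\ep\ge\alpha-2\ep$. Since $\lambda(E_1\cup E_2)\le\alpha$, we get $\lambda(E_2)\le2\ep$.

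Let $Y:H^2\to L^2(\nu)$ be multiplication by $zg'$. By Lemma~\ref{L:small},
\[
 |J^*Y|_\omega\le\lambda(E_2)^{1/2}\|Y\|+\|J\|\,\|\one_{\bD\setminus E_2}Y\|\le C\ep^{1/2}.
\]
The product rule says that $DM_g=gD+Y$. By \eqref{E:DJ}, it follows that $J^*gP=(M_g-J^*Y)J^*$. Therefore
\begin{equation}\label{E:gP}
 |J^*gP|_\omega\le C\ep^{1/2}.
\end{equation}

On the other hand, $(P-gP\bar g)\one_{E_1}$ has kernel
\[
 R(z,w)=\Gamma_0(z,w)\big(1-g(z)\ol{g(w)}\big)\one_{E_1}(w).
\]
By the Schwarz--Pick lemma,
\[
 \big(1-\rho(z,w)^2\big)\big|1-g(z)\ol{g(w)}\big|^2\le(1-|g(z)|^2)(1-|g(w)|^2).
\]
The right side is at most $2\ep$ for $w\in E_1$. So
\[
 |\hat R|\le3\ep^{1/2}(1-\rho^2)\le3\ep^{1/2}(1-\rho_h^2),
\]
and Lemma~\ref{L:schur} shows that this operator has norm at most $C\ep^{1/2}$. Together with \eqref{E:gP}, this gives
\[
 \lambda(E_1)^{1/2}=|J^*P\one_{E_1}|_\omega\le|J^*gP\bar g\one_{E_1}|_\omega+C\ep^{1/2}\le C\ep^{1/2}.
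\]
Hence $\alpha\le C\ep$, where $C$ does not depend on $\ep$. So $\alpha=0$.
\end{proof}

\section{The isomorphism class of $\Hinf$}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $1\le d\le\infty$, and let $h:\bD\to\bB_d$ be holomorphic. The following are equivalent.
\begin{enumerate}
\item $\cM_h=\Hinf$; that is, every bounded holomorphic function on $\bD$ has the form $F\circ h$ with $F\in\cM_d$.
\item There is a constant $C$ such that $\kappa_h(E)\le C\kappa(E)$ for every finite set $E\subset\bD$.
\item $h$ satisfies \eqref{S} and \eqref{C}.
\item $\cH_h=gH^2$ for some zero free holomorphic function $g$.
\end{enumerate}
If $h(0)=0$, then one may take $g=1/O$ in \textup{(4)}.
\end{theorem}

\begin{proof}
It is clear that (4) implies (1). The closed graph theorem shows that (1) implies (2), and Proposition~\ref{P:necessary} says that (2) implies (3).

Assume (3). We may suppose that $h(0)=0$, and we must show that $W$ is onto. Suppose that it is not, and let $\omega$, $Z$ and $\lambda$ be as in Section~\ref{S:local}. Let $\ep>0$. By Proposition~\ref{P:finite}, we may choose $U$ as in Proposition~\ref{P:flat}. By Proposition~\ref{P:concentrate}, $\lambda(\bD\setminus U)=0$. Hence $\lambda(U)\ge1$, and
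\[
 |J^*N|_\omega\le\lambda(\bD\setminus U)^{1/2}\|N\|+\|J\|\,\|\one_UN\|\le2\ep .
\]
Now $W=J^*DW=J^*T+J^*N$, and $|W|_\omega^2=\omega(K)=0$. So $|J^*T|_\omega\le2\ep$. It follows that
\begin{align*}
 1\le|J^*\one_U|_\omega=|J^*P\one_U|_\omega
 &\le|J^*TT^*\delta\one_U|_\omega+\|J\|\,\|(TT^*\delta-P)\one_U\|\\
 &\le2\ep\|T\|+2\ep .
\end{align*}
This is false for small $\ep$. Therefore $O\cH_h=H^2$.
\end{proof}

To pass from discs to arbitrary varieties, we have to know that every isomorphism with $\Hinf$ is a composition. For finite unions of irreducible varieties in a finite dimensional ball, this is contained in \cite[Section 5]{DRS}. The argument below needs no hypothesis.

\begin{theorem}\label{T:iso}
Let $V$ be a variety in $\bB_d$, where $1\le d\le\infty$. Then $\cM_V$ is algebraically isomorphic to $\Hinf$ if and only if $V=h(\bD)$ for a holomorphic map $h$ which satisfies \eqref{S} and \eqref{C}. Moreover, the range of every such map is a variety.
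\end{theorem}

\begin{proof}
Let $\theta:\Hinf\to\cM_V$ be an isomorphism. It is bounded because $\cM_V$ is semisimple. Let $G=\theta(z)$, so that $|G|\le1$ on $V$. Suppose that $G$ takes a value $\zeta\in\bT$. The powers of $(1+\bar\zeta G)/2$ are bounded in $\cM_V$, and converge pointwise to the indicator function of $\{G=\zeta\}$. This function is therefore a nonzero idempotent in $\cM_V$. Since $\Hinf$ has no idempotents other than $0$ and $1$, it follows that $G$ is constant, which is absurd.

So $G$ maps $V$ into $\bD$. A character of $\Hinf$ which sends $z$ into $\bD$ is a point evaluation. Hence $\theta(f)=f\circ G$ for all $f$. In both algebras, the weak-$*$ topology agrees on bounded sets with the topology of pointwise convergence. Thus $\theta$ is a weak-$*$ homeomorphism. The weak-$*$ continuous characters of $\cM_V$ are the evaluations at points of $V$ \cite[Proposition 3.2]{DRS}. So there is a map $h:\bD\to V$ with $\theta^{-1}(F)=F\circ h$. It is bounded and has holomorphic coordinates, so it is holomorphic. Also $h\circ G$ is the identity on $V$. Therefore $V=h(\bD)$ and $\cM_h=\Hinf$, and Theorem~\ref{T:main} gives \eqref{S} and \eqref{C}.

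Conversely, suppose that $h$ satisfies \eqref{S} and \eqref{C}. Let $V$ be the smallest variety containing $h(\bD)$. Then $F\mapsto F\circ h$ is an isomorphism of $\cM_V$ onto $\cM_h$, which equals $\Hinf$ by Theorem~\ref{T:main}. Applying the first part of the proof to its inverse, we find that $V=h(\bD)$.
\end{proof}

One may ask more generally when $\cM_V$ is the algebra $\Hinf(V)$ of all bounded holomorphic functions on $V$. In a finite dimensional ball, there are no other simply connected examples.

\begin{corollary}\label{C:simply}
Let $d<\infty$. Suppose that the variety $V\subseteq\bB_d$ is a connected, simply connected complex submanifold of positive dimension. Then $\cM_V=\Hinf(V)$ if and only if $V=h(\bD)$ for a holomorphic map $h$ which satisfies \eqref{S} and \eqref{C}.
\end{corollary}

\begin{proof}
If $\dim V=1$, use uniformization and Theorem~\ref{T:main}. Suppose that $\dim V\ge2$. We show that the norm of $\cM_V$ is not equivalent to the supremum norm. We may assume that $0\in V$.

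Consider the partial derivatives of order at most $n$ at $0$ in a chart for $V$. These are linearly independent functionals on $H^2_d$. They are represented by polynomials of degree at most $n$ which lie in $\cF_V$, and there are at least $(n+1)(n+2)/2$ of them. Let $(m_\alpha)$ be the orthonormal basis of monomials in $H^2_d$. It follows that
\[
 \sum_{|\alpha|=j}\|P_{\cF_V}m_\alpha\|^2\ge n/2 \quad\text{for some } j\le n .
\]
Let $q=\sum_{|\alpha|=j}\pm m_\alpha$, with independent random signs. The expected value of $\|q\|_{\cM_V}^2$ is at least $n/2$. On the other hand, $\sum_{|\alpha|=j}|m_\alpha|^2\le1$ on the closed ball. By Bernstein's inequality, $\|q\|_\infty$ is at most twice the maximum of $|q|$ over a fixed set of $(Cn)^{2d}$ points of the sphere. So Hoeffding's inequality shows that the expected value of $\|q\|_\infty^2$ is $O(\log n)$.
\end{proof}

\section{Examples}

\subsection*{Discs whose Hilbert space is $H^2$}
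In \cite[Section 6]{DRS} one finds the question of when $s(\cdot,w)\mapsto k(\cdot,w)$ extends to an isomorphism of $H^2$ onto $\cH_h$. This means that the two spaces consist of the same functions. The answer involves only distances.

\begin{corollary}\label{C:H2}
Let $h:\bD\to\bB_d$ be holomorphic. Then $\cH_h=H^2$ if and only if $h$ satisfies \eqref{S} and
\[
 \sup_{z\in\bD}\frac{1-\|h(z)\|}{1-|z|}<\infty .
\]
\end{corollary}

\begin{proof}
The functions $e_p$ are invertible in $\Hinf$, so we may suppose that $h(0)=0$. If $\cH_h=H^2$, then \eqref{S} holds by Theorem~\ref{T:main}, and $k(z,z)$ is comparable to $s(z,z)$.

Conversely, $\ell-1$ is a positive kernel because $\ell(z,0)=1$. So $s-k=(\ell-1)k$ is positive, and $\cH_h$ is contractively contained in $H^2$. If $L$ is bounded, it follows that \eqref{C} holds and that $O$ is invertible in $\Hinf$. Now apply Theorem~\ref{T:main}.
\end{proof}

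The next corollary contains the theorem of Alpay, Putinar and Vinnikov. It requires only one derivative, and allows $d=\infty$.

\begin{corollary}\label{C:continuous}
Suppose that the holomorphic map $h:\bD\to\bB_d$ extends to a continuous injective map on $\ol\bD$, and that $h'$ does not vanish in $\bD$. Suppose also that $(1-\|h(z)\|^2)/(1-|z|^2)$ extends continuously to $\ol\bD$. Then $\cH_h=H^2$ and $\cM_h=\Hinf$.

The last hypothesis holds whenever $h$ is $C^1$ on $\ol\bD$ and $\|h\|=1$ on $\bT$.
\end{corollary}

\begin{proof}
We only need to verify \eqref{S}. We may assume that the values of $L$ span a dense subspace. Since $L$ is bounded and each $\ell(\cdot,w)$ is continuous on $\ol\bD$, the function $L$ has a weakly continuous extension to $\ol\bD$. Let $\zeta\in\bT$ and $b=\lim_{z\to\zeta}\|L(z)\|^2$. Then $b>0$, because $|\ell(z,0)|\ge1-\|h(0)\|$. Also
\[
 \|L(\zeta)\|\,\|L(r\zeta)\|\ge|\ell(\zeta,r\zeta)|\ge\frac{1-\|h(r\zeta)\|}{1-r}\to b
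\]
as $r\to1$. So $\|L(\zeta)\|^2\ge b$, and $L$ is norm continuous on $\ol\bD$.

Suppose that $\rho_h(z_j,w_j)/\rho(z_j,w_j)\to0$. We have $\|p-q\|\le2\rho(p,q)$ in $\bB_d$, and $h$ is injective on $\ol\bD$. So after passing to a subsequence, $z_j$ and $w_j$ have a common limit. This limit is not in $\bD$, since $h'$ does not vanish there. So it is on $\bT$. By continuity of $L$ and Cauchy's estimates, $\|L(z_j)-L(w_j)\|=o(\rho(z_j,w_j))$. But \eqref{E:ratio} gives
\[
 \rho(z,w)^2-\rho_h(z,w)^2\le\frac{\|L(w)\|^2\,\|L(z)-L(w)\|^2}{|\ell(z,w)|^2}.
\]
Hence $\rho_h(z_j,w_j)/\rho(z_j,w_j)\to1$, a contradiction.
\end{proof}

\subsection*{Rotation invariant discs}

\begin{example}
Let $h(z)=(b_1z,b_2z^2,\dots)$, where $\sum|b_n|^2=1$ and $b_1\ne0$. Then
\[
 \frac{1-\|h(z)\|^2}{1-|z|^2}=\sum_n|b_n|^2\big(1+|z|^2+\dots+|z|^{2n-2}\big).
\]
If $\sum n|b_n|^2$ is finite, then Corollary~\ref{C:continuous} applies. If it is infinite, then \eqref{C} fails for $F=1$. So $\cM_h=\Hinf$ if and only if $\sum n|b_n|^2<\infty$. This recovers the criterion of \cite{DHS} without the renewal theorem.
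\end{example}

\begin{example}
Neither condition implies the other. For $0<a<1$, choose the $b_n$ so that $\sum|b_n|^2t^n=1-(1-t)^a$. Then $\rho_h^2=1-(1-\rho^2)^a\ge a\rho^2$. So \eqref{S} holds, while \eqref{C} fails.

The rational disc with a boundary crossing constructed in \cite{DHS} is a biholomorphic image of $\bD$ in $\bB_2$. It satisfies \eqref{C}, because $L$ is bounded. Its algebra is not $\Hinf$, so \eqref{S} fails.
\end{example}

\subsection*{A disc tangent to the sphere}
We finish with a disc for which the weight $g$ in Theorem~\ref{T:main} cannot be omitted. It also shows that $\cM_V$ can be isomorphic to $\Hinf$ when $V$ meets the sphere tangentially.

\begin{example}
Fix $0<a<\pi/4$, and let $b^2=\cos2a$ with $b>0$. Identify $\bD$ with the strip $|\im\xi|<a$ by means of $z=\tanh(\pi\xi/4a)$. Define
\[
 h(\xi)=\big(\tanh\xi,\ b/\cosh\xi\big).
\]
Then
\[
 1-\ip{h(\xi),h(\eta)}=\frac{\cosh(\xi-\bar\eta)-\cos2a}{\cosh\xi\,\cosh\bar\eta}.
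\]
So $h$ maps the strip into $\bB_2$. Its range lies in the conic $z_1^2+z_2^2/b^2=1$, and has corners at $(\pm1,0)$, where the conic is tangent to the sphere.

Up to factors of the form $g(\xi)\ol{g(\eta)}$ with $g$ zero free, the kernels $k$ and $s$ are
\[
 \frac{\sin2a}{\cosh(\xi-\bar\eta)-\cos2a}=\int_\bR e^{i(\xi-\bar\eta)t}\,\frac{\sinh((\pi-2a)t)}{\sinh(\pi t)}\,dt
\]
and
\[
 \frac{\pi/2a}{\cosh(\pi(\xi-\bar\eta)/4a)}=\int_\bR e^{i(\xi-\bar\eta)t}\,\frac{dt}{\cosh(2at)} .
\]
Both densities are comparable to $e^{-2a|t|}$. So condition (4) of Theorem~\ref{T:main} holds, and by Theorem~\ref{T:iso} the range of $h$ is a variety whose algebra is isomorphic to $\Hinf$. However, as $\xi\to+\infty$ along the real axis, $1-\|h\|^2$ is comparable to $e^{-2\xi}$ and $1-|z|^2$ is comparable to $e^{-\pi\xi/2a}$. Their ratio is unbounded, so $\cH_h\ne H^2$.
\end{example}

\end{document}
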